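\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sq}{\sim_{\Q}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

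\begin{document}
\title[Log abundance for K\"ahler $3$-folds]{A Short Proof of Log Abundance
for Compact K\"ahler $3$-folds with $\nu\neq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Das and Ou on non-vanishing and
abundance for log canonical compact K\"ahler $3$-folds. The proof is divided
according to the algebraic dimension. It uses no minimal model program for
K\"ahler $3$-fold pairs, no dlt modification, and no abundance theorem for
semi-log canonical surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Introduction}

A minimal model is defined by a numerical condition, namely that its log
canonical class is nef. According to the Abundance Conjecture this class should
be semi-ample, so that the variety is fibered in log Calabi--Yau varieties. For
projective $3$-folds this is a theorem of Miyaoka and Kawamata (see
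\cite{Miy88, Kaw92, Kol92}), extended to log canonical pairs in \cite{KMM94}.
For compact K\"ahler $3$-folds with terminal singularities, minimal models were
constructed in \cite{HP16}, non-vanishing was proved in \cite{DP03}, and
abundance in numerical dimension one in \cite{CHP16}. Das and Ou then obtained
the following result for pairs, of which we give a new proof.

\begin{theorem}[{\cite[Theorem 1.1]{DO22}}]\label{thm:main}
Let $X$ be a normal compact K\"ahler $3$-fold and $\Delta$ an effective
$\Q$-divisor such that $(X,\Delta)$ is log canonical and $K_X+\Delta$ is nef.
Then:
\begin{enumerate}
\item some positive multiple of $K_X+\Delta$ has a non-zero section;
\item $K_X+\Delta$ is semi-ample when $\kappa(X,K_X+\Delta)>0$;
\item $K_X+\Delta$ is semi-ample when $\nu(X,K_X+\Delta)\in\{0,1,3\}$.
\end{enumerate}
\end{theorem}

The proof in \cite{DO22} follows the projective one. It therefore has to build
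a log minimal model program first: cone and contraction theorems, termination
of flips, and dlt modifications. It also relies on K\"ahler Mori fiber spaces,
on the semi-ampleness of nef and abundant adjoint bundles, and on the case
$\nu=1$ of \cite{CHP16}, which in turn needs abundance for semi-log canonical
surfaces. We use none of these results. What we take from minimal model theory
is collected in Theorems \ref{thm:known} and \ref{thm:terminal}, and the proof
in \cite{DO22} rests on those theorems as well. Our argument has three steps.
\begin{enumerate}
\item[(i)] A non-projective uniruled $3$-fold carries a holomorphic $2$-form.
We wedge it with logarithmic $1$-forms on the rational curves and so write down
a log pluricanonical form. Koebe's one-quarter theorem shows that this form has
no vertical poles. This gives non-vanishing.
\item[(ii)] If the algebraic dimension $a(X)$ is $1$ or $2$, then $K_X+\Delta$
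descends to the base of the algebraic reduction, where it is semi-ample.
\item[(iii)] If $a(X)=0$, we must exclude $\nu=1$. A cyclic cover leads to a
terminal minimal $3$-fold with an effective canonical divisor and
$\chi(\OO)>0$. By Riemann--Roch, the canonical bundle is torsion on a connected
component of the support of this divisor. By Hodge theory, a divisor supported
on that component moves, which is absurd.
\end{enumerate}

Several of the ideas come from earlier work. The pairing of boundary points in
(i) goes back to \cite[\S 3]{KMM94} and is also used in \cite{DO22}; Koebe's
theorem replaces the base changes and relative minimal models that accompany it
there. Step (ii) follows Fujita's method for elliptic $3$-folds \cite{Fuj86}.
The algebraic reduction was applied to K\"ahler abundance in \cite{CHP23}, and
Jiang \cite{Jia26} used it to treat klt $3$-folds with $a(X)>0$. Our version of
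this step covers log canonical pairs. In (iii), the plan of moving a divisor
infinitesimally is due to Miyaoka \cite{Miy88} and, in its Hodge-theoretic
form, to Kawamata \cite[\S 4]{Kaw92}; see also \cite{Kol92, CHP16, LX25}. The
proofs along Kawamata's lines first run minimal model programs to make the
reduced divisor semi-log canonical. The related criterion announced in
\cite{OAI26a} likewise assumes that the divisor lies in the reduced boundary of
a dlt pair. We filter the divisor by multiplier ideals instead, so its
singularities play no role.

\begin{remark}
The hypothesis $\nu\neq2$ enters our proof only when $a(X)=0$ and $X$ is not
uniruled. We do not reprove the case $\nu=2$ for such $X$; it is settled in
\cite{DO23}, see also \cite{GP24}. K\"ahler log abundance in every dimension,
assuming logarithmic Iitaka subadditivity, is announced in \cite{OAI26b}. None
of these results is used below.
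\end{remark}

\section{Preliminaries}

Divisors have rational coefficients unless they are called integral or Cartier.
A \emph{boundary} is a divisor with coefficients in $[0,1]$. We often write line
bundles and the canonical sheaf additively, and $M\sq M'$ means that $mM$ and
$mM'$ are isomorphic line bundles for some $m>0$. A \emph{fibration} is a
surjective morphism of compact varieties with connected fibers. A divisor is
\emph{vertical} if it does not dominate the base. Resolutions and blow-ups are
projective morphisms, so they preserve the K\"ahler property. The numerical
dimension of a nef $\Q$-line bundle $M$ is the largest $k$ such that
$c_1(M)^k\neq0$ on a resolution. We recall that a compact K\"ahler manifold $Y$
is projective if $a(Y)=\dim Y$ (Moishezon) or if $H^0(Y,\Omega^2_Y)=0$
(Kodaira).

The following notation is in force except in Section \ref{sec:move}.

\begin{assumption}\label{setup}
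The pair $(X,\Delta)$ is as in Theorem \ref{thm:main}, and $\mu:Y\to X$ is a log
resolution. We set $L=\mu^*(K_X+\Delta)$ and $B=\mu^{-1}_*\Delta+\Ex(\mu)$. Then
$L$ is nef, $B$ is a boundary with simple normal crossing (SNC) support, and
\[
K_Y+B\sq L+E,\qquad E\geq0 \text{ and $\mu$-exceptional}.
\]
We freely replace $Y$ by a higher log resolution, and redefine $L$, $B$ and $E$
accordingly.
\end{assumption}

Since $X$ is normal, $L$ is semi-ample if and only if $K_X+\Delta$ is. For the
same reason, if $E'\geq0$ is $\mu$-exceptional and $m$ is sufficiently
divisible, then
\begin{equation}\label{eq:exc}
H^0(Y,m(L+E'))=H^0(Y,mL)=H^0(X,m(K_X+\Delta)).
\end{equation}
In particular, every effective divisor $\Q$-linearly equivalent to $L+E'$ is
$\geq E'$.

\subsection{Known results}
The first theorem combines the existence of log minimal models with log
abundance, for projective $3$-folds \cite{Kol92, KMM94} and for K\"ahler
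surfaces \cite{Fuj21}.

\begin{theorem}\label{thm:known}
Let $Z$ be a smooth projective $3$-fold or a smooth compact K\"ahler surface.
Let $(Z,\Theta)$ be a dlt pair with $K_Z+\Theta$ pseudo-effective. Then there
are a resolution $p:W\to Z$ and a bimeromorphic morphism $q:W\to Z'$ onto a
normal variety such that
\[
p^*(K_Z+\Theta)\sq q^*H+N,
\]
where $H$ is semi-ample and $N\geq0$ is $q$-exceptional.
\end{theorem}

The second theorem involves no boundary. A \emph{minimal $3$-fold} is a compact
K\"ahler $3$-fold $X'$ with terminal singularities and $K_{X'}$ nef. Its
singularities are isolated and rational, hence Cohen--Macaulay. One sets
$K_{X'}\cdot c_2(X')=\rho^*K_{X'}\cdot c_2(Y')$, where $\rho:Y'\to X'$ is a
resolution which is an isomorphism over the smooth locus.

\begin{theorem}\label{thm:terminal}
Let $Y'$ be a smooth compact K\"ahler $3$-fold which is not uniruled.
\begin{enumerate}
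\item $Y'$ is bimeromorphic to a minimal $3$-fold $X'$
\textup{(\cite{Bru06}, \cite[Theorem 1.1]{HP16})}.
\item $\kappa(Y')\geq0$ \textup{(\cite[Theorem 0.3]{DP03})}.
\item If $a(Y')=0$, then $K_{X'}\cdot c_2(X')\geq0$
\textup{(\cite[Theorem 6.1]{DP03})}.
\end{enumerate}
\end{theorem}

We use the negativity lemma in the following form. It reduces to the
bimeromorphic case \cite[Lemma 1.3]{Wan21} by Stein factorization.

\begin{lemma}\label{lem:neg}
Let $h$ be a generically finite surjective morphism of normal compact
varieties, and $G$ a $\Q$-Cartier divisor on its source with $-G$ $h$-nef. If
$h$ contracts every component of $G$ with negative coefficient, then $G\geq0$.
\end{lemma}

\subsection{Two lemmas on nef divisors}

\begin{lemma}\label{lem:compare}
Let $(Z,\Theta)$ be as in Theorem \ref{thm:known}. Suppose that
$K_Z+\Theta\sq M+G$ with $M$ nef and $G\geq0$.
\begin{enumerate}
\item If $M\not\equiv0$, then $\kappa(Z,K_Z+\Theta)>0$.
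\item If every effective divisor $\Q$-linearly equivalent to $K_Z+\Theta$ is
$\geq G$, then $M$ is semi-ample.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $q^*H\sq p^*M+(p^*G-N)$. Hence $N-p^*G$ is $q$-nef, and $p^*G\geq N$ by
Lemma \ref{lem:neg}. If $M\not\equiv0$, it follows that the semi-ample class
$H$ is not numerically trivial. This proves (1).

For (2), choose $0\leq H'\sq q^*H$ having no component in common with $p^*G$.
The divisor $H'+N$ is the pullback of an effective divisor $\Q$-linearly
equivalent to $K_Z+\Theta$, so $H'+N\geq p^*G$. Thus $N=p^*G$ and
$p^*M\sq q^*H$.
\end{proof}

\begin{corollary}\label{cor:proj}
If $a(X)=3$, then $L$ is semi-ample.
\end{corollary}

\begin{proof}
Here $Y$ is projective. By \eqref{eq:exc}, Lemma \ref{lem:compare}(2) applies
to $K_Y+B\sq L+E$.
\end{proof}

The next lemma is a form of Zariski's lemma; compare \cite[\S1]{Fuj86} and
\cite[\S3]{Jia26}.

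\begin{lemma}\label{lem:descent}
Let $f:Y\to Z$ be a fibration onto a compact K\"ahler manifold of dimension $1$
or $2$, and let $0\leq D\sq L$ be vertical. After blowing up $Y$ and $Z$, and
pulling back $D$, the following hold:
\begin{enumerate}
\item every prime divisor on $Y$ whose image has codimension $2$ in $Z$ is
$\mu$-exceptional;
\item $D=f^*D_Z$ for an effective nef divisor $D_Z$ on $Z$.
\end{enumerate}
Both properties persist under further blow-ups.
\end{lemma}

\begin{proof}
By the flattening theorem \cite{Hir75} we may blow up $Z$, keeping it smooth,
so that the normalized strict transform $g:V\to Z$ of $Y$ has all its fibers of
pure dimension $d=3-\dim Z$. These fibers are connected. The new $Y$ will be a
resolution of $V$, which gives (1).

We view $D$ on $V$. Let $D_Z\geq0$ be the largest divisor such that
$D'=D-g^*D_Z$ is effective, and fix a K\"ahler class $\omega$ on $V$. Since $D$
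is nef, $D'\cdot\Phi\cdot\omega^{d-1}\geq0$ for every component $\Phi$ of a
fiber. With suitable positive multiplicities the fibers of $g$ form an analytic
family of cycles \cite{Bar75}, so they are homologous. As $D'$ misses the
general fiber, all the numbers $D'\cdot\Phi\cdot\omega^{d-1}$ vanish. So each
$\Phi$ is contained in $\Supp D'$ or disjoint from it, and $\Supp D'$ is a union
of fibers. If $D'\neq0$, its support therefore contains $g^{-1}(P)$ for some
prime divisor $P\subset Z$. This contradicts the maximality of $D_Z$. Hence
$D=g^*D_Z$. Finally, nefness descends along surjective morphisms of compact
manifolds \cite{Pau98}.
\end{proof}

\part{Non-vanishing and algebraic reduction}

\section{Non-vanishing theorem}

This section proves the first assertion of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:nv}
There is an effective divisor $D\sq L$.
\end{theorem}

The main point is the next proposition. Its second part will be used in Section
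\ref{sec:a0}.

\begin{proposition}\label{prop:koebe}
Let $f:Y\to Z$ be a fibration onto a smooth surface with general fiber
$F\cong\PP^1$. Assume that $Y$ has a holomorphic $2$-form $\sigma\neq0$.
\begin{enumerate}
\item If $B\cdot F\geq2$, then $\kappa(Y,K_Y+B)\geq0$.
\item If $B\cdot F>2$, then $a(Y)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We only use that $B$ is a boundary, so we may discard its vertical components.
Put $H=\Supp B$. Over a dense Zariski open set $Z^\circ\subset Z$, the map $f$
is a $\PP^1$-bundle and $H$ is a finite \'etale cover, say of degree $n$.
Locally over $Z^\circ$ we write $B=\sum_{i=1}^n b_iH_i$ with disjoint sections
$H_i$. For $i\neq j$, let $\eta_{ij}$ be the relative $1$-form whose only poles
are simple poles along $H_i$ and $H_j$, with residues $1$ and $-1$.

Contraction with $\sigma$ maps $T_F\cong\OO(2)$ to the conormal bundle of $F$,
which is trivial. So this map is zero, and
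\[
\Omega_{ij}=\sigma\wedge\eta_{ij}
\]
is a well defined non-zero $3$-form, with at most simple poles along
$H_i+H_j$. Let $\mathfrak S$ be the group of permutations of the indices which
preserve the coefficients $b_i$. An $\mathfrak S$-invariant homogeneous
polynomial in the $\Omega_{ij}$ defines a meromorphic pluricanonical form $s$
on $f^{-1}(Z^\circ)$.

\begin{claim}\label{clm:koebe}
The form $s$ extends meromorphically to $Y$, without vertical poles.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:koebe}]
The foliation by curves defined by $f$ is regular outside a set of codimension
at least $2$. The set $H\setminus f^{-1}(Z^\circ)$ also has codimension at least
$2$. By the extension theorems of Riemann and Hartogs, it suffices to show that
$s$ is bounded near every regular point $y\notin H$ of the foliation.

Choose coordinates $(x_1,x_2,w)$ on a unit polydisc centered at $y$ and disjoint
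from $H$, such that $\partial/\partial w$ generates the foliation. Then $f$
depends only on $x=(x_1,x_2)$, and $\sigma=h\,dx_1\wedge dx_2$ with $h$
holomorphic. If $f(x)\in Z^\circ$, then the disc $\{x\}\times\{|w|<1\}$ is
embedded in a fiber $F\cong\PP^1$. On this fiber $\eta_{ij}=dg/g$, where
$g:F\to\PP^1$ is an isomorphism sending $H_i\cap F$ to $0$ and $H_j\cap F$ to
$\infty$. On the disc, $g$ is holomorphic, injective and nowhere zero. By
Koebe's one-quarter theorem, the image of the disc contains the open disc with
center $g(w)$ and radius $\frac14(1-|w|)|g'(w)|$. Hence
\[
\left|\frac{g'(w)}{g(w)}\right|\leq\frac{4}{1-|w|}.
\]
This bound is independent of $x$. So the forms $\Omega_{ij}$, and with them
$s$, are bounded near $y$.
\end{proof}

To prove (1), we scale $B$ down so that $\sum b_i=2$, and choose $m>0$ with
$mB$ integral. Let $i_1\leq\dots\leq i_{2m}$ be the list in which each index
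$i$ occurs $mb_i$ times. Since $mb_i\leq m$, we have $i_k\neq i_{k+m}$. The
product $\prod_{k=1}^m\Omega_{i_ki_{k+m}}$ is a non-zero local section of
$m(K_Y+B)$. By the claim, the product of its translates under $\mathfrak S$
extends to a non-zero global section of $m|\mathfrak S|(K_Y+B)$.

In (2) we have $n\geq3$. Put $l=n(n-1)$. By the claim,
\[
\Big(\sum_{i\neq j}\Omega_{ij}^2\Big)^{l/2}
\qquad\text{and}\qquad\prod_{i\neq j}\Omega_{ij}
\]
are meromorphic sections of $lK_Y$. Their ratio has order $l-2(n-1)>0$ or its
negative at each point $H_i\cap F$ of a general fiber. It is therefore a
non-constant meromorphic function on $Y$.
\end{proof}

\begin{remark}\label{rmk:mrc}
If $Y$ is uniruled and not projective, then the proposition applies after
blowing up $Y$. Indeed, $\sigma$ exists by Kodaira's criterion. We may assume
that the maximal rationally connected fibration \cite{Cam92} is a morphism
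$f:Y\to Z$ onto a compact K\"ahler manifold of dimension at most $2$. Its
general fiber $F$ is rationally connected, so it has no non-zero holomorphic
forms of positive degree. If $\dim Z\leq1$, then $\Omega^2_Y|_F$ is an
extension of $\Omega^2_F$ by $(\Omega^1_F)^{\oplus\dim Z}$, which forces
$\sigma=0$. Thus $\dim Z=2$ and $F\cong\PP^1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:nv}]
By \eqref{eq:exc}, we have to show that $\kappa(Y,K_Y+B)\geq0$. This follows
from Corollary \ref{cor:proj} if $Y$ is projective, and from Theorem
\ref{thm:terminal}(2) if $Y$ is not uniruled. Otherwise we use the fibration of
Remark \ref{rmk:mrc}. Since $B\cdot F-2=(L+E)\cdot F\geq0$, Proposition
\ref{prop:koebe}(1) applies.
\end{proof}

\section{Abundance for pairs with \texorpdfstring{$a(X)\geq1$}{a(X)>0}}

In this section we prove the following theorem, with no condition on the
numerical dimension.

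\begin{theorem}\label{thm:apos}
If $a(X)\geq1$, then $L$ is semi-ample.
\end{theorem}

We need the canonical bundle formula of Kodaira and Fujita \cite{Fuj86}. As our
fibration is not projective, we include a proof.

\begin{lemma}\label{lem:cbf}
Let $f:Y\to Z$ be a fibration onto a smooth projective surface, and
$\Sigma\subset Z$ an SNC divisor with $f^{-1}(\Sigma)$ SNC. Assume that $f$ is
smooth with fibers of genus one over $Z\setminus\Sigma$. Let $D_Z$ and $B_0$ be
divisors supported in $\Sigma$ and $f^{-1}(\Sigma)$, with
$K_Y+B_0\sq f^*D_Z$. For a component $P$ of $\Sigma$ put
\[
c_P=\min_{f(V)=P}\frac{1-\mult_VB_0}{\mult_Vf^*P},
\]
where $V$ runs over prime divisors. Then the $j$-invariant of the fibers
extends to a morphism $j:Z\to\PP^1$, and
\[
D_Z\sq K_Z+\sum_P(1-c_P)P+\tfrac1{12}\,j^*(\infty).
\]
\end{lemma}

\begin{proof}
The first assertion is Borel's theorem \cite{Bor72} that a period map to an
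arithmetic quotient extends across an SNC divisor, as a map to the Baily--Borel
compactification.

Choose $m>0$ divisible by $12$ and a meromorphic section $s$ of $mK_Y$ with
divisor $m(f^*D_Z-B_0)$. Let $\eta$ be Dedekind's function. On a fiber
$\C/(\Z+\tau\Z)$ with coordinate $w$, the form
$\delta=\eta(\tau)^{24}(dw)^{12}$ does not depend on the choice of $\tau$. So
over $Z\setminus\Sigma$ we have $s=f^*s_Z\otimes\delta^{m/12}$, where $s_Z$ is
a nowhere vanishing holomorphic section of $mK_Z$.

Let $U$ be a small bidisc around a general point of $P=\{z=0\}$. Put
$d=\mult_PD_Z$ and $e=\mult_Pj^*(\infty)$. For real $u$, integration along the
fibers gives, up to a constant factor,
\[
\int_{f^{-1}(U)}|z|^{-2u}|s|^{2/m}
=\int_U|z|^{-2u}|s_Z|^{2/m}\,(\operatorname{Im}\tau)\,|\eta(\tau)|^4 .
\]
By the SNC hypothesis, the left side is finite exactly when $u<d+c_P$. The
expansions of $\eta$ and $j$ at the cusp show that
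$(\operatorname{Im}\tau)|\eta(\tau)|^4$ is comparable to
$|z|^{e/6}\log(1/|z|)$ if $e>0$, and to $1$ if $e=0$. As the right side is
finite for $u\ll0$, the section $s_Z$ is meromorphic along $P$, say of order
$mv$. The right side is then finite exactly when $u<v+e/12+1$. Comparing the two
thresholds, we get $d=v+(1-c_P)+e/12$. Since $s_Z$ extends meromorphically
across the finitely many remaining points of $\Sigma$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apos}]
By Corollary \ref{cor:proj} we may assume that $a(X)\in\{1,2\}$. After blowing
up, the algebraic reduction \cite[\S3]{Uen75} is a fibration $f:Y\to Z$ onto a
projective manifold of dimension $a(X)$, and every meromorphic function on $Y$
comes from $Z$. For a line bundle $M$ on $Y$, the sheaf $f_*M$ has rank at most
one. Indeed, otherwise an ample twist of it would have two sections whose ratio
is not constant on the general fiber. Hence
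\begin{equation}\label{eq:fiber}
\kappa(F,M|_F)\leq0\quad\text{for a very general fiber }F.
\end{equation}
Let $0\leq D\sq L$ be given by Theorem \ref{thm:nv}.

\smallskip
\noindent\textbf{Case I:} $a(X)=1$. For a very general fiber $F$, the pair
$(F,B|_F)$ is SNC and $K_F+B|_F\sq D|_F+E|_F$. By \eqref{eq:fiber} and Lemma
\ref{lem:compare}(1), we have $D|_F\equiv0$, so $D$ is vertical. By Lemma
\ref{lem:descent} it is the pullback of an effective divisor on the curve $Z$.
Hence it is semi-ample.

\smallskip
\noindent\textbf{Case II:} $a(X)=2$. Applying \eqref{eq:fiber} to $M$ and $-M$,
we see that every line bundle on $Y$ has degree zero on the curve $F$. So $F$
has genus one, and every divisor on $Y$ is vertical. We may assume that the
conclusions of Lemma \ref{lem:descent} hold. Choose a divisor $\Sigma\subset Z$
containing $\Supp D_Z$, $f(\Supp B)$ and the critical values of $f$. After
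blowing up $Z$ and $Y$ over $\Sigma$, Lemma \ref{lem:cbf} applies with
$B_0=B-E$.

Write $\sum(1-c_P)P=\Theta_0-G$, where $\Theta_0$ and $G$ are effective with no
common component. The coefficients of $B_0$ are at most $1$, so $c_P\geq0$.
Hence for general $t\in\PP^1$ the divisor $\Theta=\Theta_0+\frac1{12}j^*(t)$ is
an SNC boundary, and
\[
K_Z+\Theta\sq D_Z+G.
\]
We claim that $f^*G$ is $\mu$-exceptional. Suppose that one of its components
$V$ is not. Then $\mult_VB_0\geq0$, and $P=f(V)$ is a component of $G$ by Lemma
\ref{lem:descent}(1). The first fact gives $c_P\leq1$ and the second gives
$c_P>1$, a contradiction.

Now let $0\leq C\sq D_Z+G$. Then $f^*C\sq L+f^*G$, so $f^*C\geq f^*G$ by
\eqref{eq:exc}, and $C\geq G$. By Lemma \ref{lem:compare}(2), $D_Z$ is
semi-ample. Hence so is $L\sq f^*D_Z$.
\end{proof}

\part{Algebraic dimension zero and log abundance}

\section{\texorpdfstring{$\nu\leq1$ and $\chi>0$ imply $\kappa>0$}{Moving the canonical divisor}}
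\label{sec:move}

This section is independent of Assumption \ref{setup}. Its goal is the following
theorem.

\begin{theorem}\label{thm:move}
Let $X$ be a minimal $3$-fold such that $K_X\sim G$ for an integral Weil divisor
$G\geq0$. Assume that $\nu(X,K_X)\leq1$, $K_X\cdot c_2(X)\geq0$ and
$\chi(\OO_X)>0$. Then $\kappa(X,K_X)>0$.
\end{theorem}

\subsection{Torsion on the support}

\begin{lemma}\label{lem:torsion}
Under the hypotheses of Theorem \ref{thm:move}, we have $G\neq0$, and some
positive Cartier multiple of $K_X$ is trivial on a connected component of
$G_{\mathrm{red}}$.
\end{lemma}

\begin{proof}
Choose $r\geq2$ such that $\LL=\OO_X(rG)$ is invertible. Let $\rho:Y\to X$ be a
resolution which is an isomorphism over the smooth locus. The exceptional
divisors map to points, and $K_X^3=0$. Since the singularities are rational,
Riemann--Roch on $Y$ gives
\[
\chi(\LL^k)=\chi(\OO_X)+\frac{kr}{12}\,K_X\cdot c_2(X)\qquad(k\in\Z).
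\]
Let $S\subset X$ be the subspace with ideal sheaf
$\OO_X(-(r-1)G)\cong\omega_X\otimes\LL^{-1}$. Serre duality \cite{RR70} on the
Cohen--Macaulay space $X$ states that
$H^i(\mathcal F)^*\cong\operatorname{Ext}^{3-i}(\mathcal F,\omega_X)$ for
coherent $\mathcal F$. Hence
\begin{align*}
\chi(\LL^2|_S)&=\chi(\LL^2)-\chi(\omega_X\otimes\LL)
=\chi(\LL^2)+\chi(\LL^{-1})\\
&=2\chi(\OO_X)+\frac r{12}\,K_X\cdot c_2(X)>0.
\end{align*}
In particular $G\neq0$. We also have
$\mathcal{E}xt^1(\OO_S,\omega_X)\cong\OO_X(rG)/\OO_X(G)=\LL|_S$, so duality
gives $h^2(\LL^2|_S)=h^0(\LL^{-1}|_S)$. Therefore $\LL^k|_S$ has a section
$s\neq0$ for $k=2$ or $k=-1$.

The section $s$ may vanish on $G_{\mathrm{red}}$, so we pass to its leading
term. Lift $s$ to local sections $s_\alpha$ of $\LL^k$ on $X$. On overlaps,
$\dv(s_\alpha-s_\beta)\geq(r-1)G$. Let $\lambda$ be the largest number such that
$\dv(s_\alpha)\geq\lambda G$ for all $\alpha$. As $s\neq0$, it is rational and
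$0\leq\lambda<r-1$. Choose $n>0$ with $n\lambda\in r\Z$. The $s_\alpha^n$ are
then local sections of the line bundle
\[
\mathcal N=\LL^{kn}(-n\lambda G)=\OO_X\big(n(kr-\lambda)G\big),
\qquad kr-\lambda\neq0.
\]
We have $\dv(s_\alpha^n-s_\beta^n)\geq((n-1)\lambda+r-1)G$, and
$(n-1)\lambda+r-1>n\lambda$. So the $s_\alpha^n$ glue to a section $\bar s$ of
$\mathcal N|_{G_{\mathrm{red}}}$, which is non-zero by the maximality of
$\lambda$.

Let $\omega$ be a K\"ahler class. Since $K_X$ is nef and
$K_X\cdot G\cdot\omega=0$, we have $\mathcal N\cdot G_i\cdot\omega=0$ for every
component $G_i$ of $G$. Thus on each $G_i$ the section $\bar s$ vanishes either
identically or nowhere. It therefore trivializes $\mathcal N$ on some connected
component of $G_{\mathrm{red}}$.
\end{proof}

\subsection{Moving the divisor}
The next lemma is a local form of the argument behind the injectivity theorems
of Esnault--Viehweg and Ambro \cite{EV92, Amb14}.

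\begin{lemma}\label{lem:hodge}
Let $U$ be a K\"ahler manifold of dimension $3$. Let $T$ be a reduced divisor
and $\Gamma$ a divisor with coefficients in $(0,1)$. Assume that they have no
common component, and that $T+\Gamma$ has compact SNC support. Let $N\sq\Gamma$
be a line bundle, and $Z\geq T$ an integral divisor supported in
$\Supp(T+\Gamma)$. Then the natural map
\[
H^1(T,\omega_T\otimes N)\longrightarrow H^1(Z,\omega_Z\otimes N)
\]
is injective.
\end{lemma}

\begin{proof}
By Serre duality, we must show that $H^1(Z,N^{-1})\to H^1(T,N^{-1})$ is
surjective. Choose $k\geq2$ with $N^k\cong\OO_U(k\Gamma)$, and let
$\pi:U'\to U$ be the associated normalized cyclic cover \cite[\S3]{EV92}. Then
$N^{-1}$ is an eigensheaf of $\pi_*\OO_{U'}$. Let $\mathbb V\subset N^{-1}$ be
the corresponding eigensheaf of $\pi_*\C$. If $\Gamma=\sum\gamma_l\{z_l=0\}$
locally, then $N^{-1}$ is generated by the function $\prod z_l^{\gamma_l}$,
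which vanishes over $\Gamma$. So the stalks of $\mathbb V$ along $\Gamma$ are
zero, and $H^1(Z,\mathbb V)=H^1(T,\mathbb V)$. Consequently the map
$H^1(T,\mathbb V)\to H^1(T,N^{-1})$ factors through $H^1(Z,N^{-1})$. This map is
a direct summand of
\begin{equation}\label{eq:DB}
H^1(T',\C)\longrightarrow H^1(T',\OO_{T'}),\qquad T'=\pi^*T,
\end{equation}
so it suffices to prove that \eqref{eq:DB} is surjective.

This is standard Hodge theory. Extracting $k$-th roots of the $z_l$ gives
orbifold charts of $U'$ in which $T'$ is a reduced SNC divisor. The preimages of
the strata of $T$ are compact K\"ahler orbifolds. By Mayer--Vietoris, the two
sides of \eqref{eq:DB} are computed by the double complexes of all smooth forms,
and of $(0,q)$-forms, on these orbifolds. The antiholomorphic forms are closed
and stable under restriction, so they form a subcomplex of the first double
complex. By Hodge theory on each orbifold \cite{Bai56}, this subcomplex maps
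quasi-isomorphically to the second. Hence \eqref{eq:DB} is surjective.
\end{proof}

\begin{proposition}\label{prop:move}
Let $X$ be a compact K\"ahler $3$-fold with terminal singularities, $D\neq0$ an
effective Cartier divisor, and $R=D_{\mathrm{red}}$. Assume that $\OO_X(D)|_R$
is trivial, and that $K_X\sq bD$ on a neighborhood of $R$ for some rational
$b\geq0$. Then $\kappa(X,D)>0$.
\end{proposition}

\begin{proof}
We write $\exp$ for the map $H^1(\OO)\to H^1(\OO^*)$ of the exponential
sequence. As $U$ runs over the neighborhoods of $R$, we have
$H^i(R,\Z)=\varinjlim H^i(U,\Z)$. So for small $U$ the Chern class of $\OO_U(D)$
vanishes, and $\OO_U(D)=\exp\xi$ for some $\xi\in H^1(U,\OO_U)$. The class
$\xi|_R$ comes from $H^1(R,\Z)$. After shrinking $U$ and changing $\xi$ by an
integral class, we may assume that
\[
\xi|_R=0.
\]
We may also assume that $U\setminus R$ is smooth and that $K_X\sq bD$ on $U$.
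Our aim is to show that $\xi$ vanishes on every thickening $nD$.

Let $\rho:Y\to U$ be a log resolution of $(U,D)$ which is an isomorphism outside
$R$. Write $K_Y=\rho^*K_X+A$, where $A\geq0$ is exceptional. For $t\geq0$ put
\[
F_t=\lfloor t\rho^*D-A\rfloor,\qquad \JJ_t=\rho_*\OO_Y(-F_t)\subset\OO_U .
\]
Thus $\JJ_t$ is the multiplier ideal of $tD$. It defines a compact subspace
$W_t$ supported in $R$. We have $W_0=\emptyset$, and $W_n=nD$ for integers
$n>0$. The divisor $F_t$ is right continuous in $t$ and jumps on a discrete set
of positive rational numbers. Fix a jump $t$, and let $t'$ be the preceding
jump, or $0$ if there is none. Put $\Gamma=t\rho^*D-A-F_t$. Then
$T=F_t-F_{t'}$ is the reduced sum of those components of $\rho^*D$ which do not
occur in $\Gamma$.

\begin{claim}\label{clm:lift}
If $\cP$ is a line bundle on $U$ with $\cP\sq K_X+tD$, then
$H^0(W_t,\cP)\to H^0(W_{t'},\cP)$ is surjective.
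\end{claim}

\begin{proof}[Proof of Claim \ref{clm:lift}]
Put $\mathcal Q=\cP\otimes\JJ_{t'}/\JJ_t$. It is enough to show that
$H^1(\mathcal Q)\to H^1(W_t,\cP)$ is injective. The line bundle
$N=\rho^*\cP-F_t-K_Y$ satisfies $N\sq\Gamma$, where $\Gamma$ is SNC with
coefficients in $(0,1)$. So $R^1\rho_*(\omega_Y\otimes N)=0$ by the relative
Kawamata--Viehweg theorem \cite[Theorem 3.7]{Nak87}. It follows that
$\mathcal Q=\rho_*(\omega_T\otimes N)$.

Let $Z=\lceil t\rceil\rho^*D$. Then $Z\geq T$ and $Z\geq F_t$. The inclusion
$\rho^*\cP\subset\rho^*\cP(Z-F_t)=\omega_Y(Z)\otimes N$ induces the second arrow
in
\[
\rho_*(\omega_T\otimes N)=\mathcal Q\longrightarrow\cP|_{W_t}
\longrightarrow\rho_*(\omega_Z\otimes N),
\]
and the composite is the natural map. Therefore the composite
\[
H^1(\mathcal Q)\longrightarrow H^1(T,\omega_T\otimes N)
\longrightarrow H^1(Z,\omega_Z\otimes N)
\]
factors through $H^1(W_t,\cP)$. Its first arrow is injective by the Leray
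spectral sequence, and its second by Lemma \ref{lem:hodge}.
\end{proof}

We now prove that $\xi|_{W_t}=0$, by induction on the jumps. Assume that
$\xi|_{W_{t'}}=0$, and put
\[
\cP=\exp\big((b+t)\xi\big)\sq(b+t)D\sq K_X+tD.
\]
This bundle is trivial on $R$ and on $W_{t'}$. By the claim, a trivialization on
$W_{t'}$ lifts to a section $e\in H^0(W_t,\cP)$. Let $W$ be a connected
component of $W_t$. If $W$ meets $W_{t'}$, then $e|_{W_{\mathrm{red}}}$ is a
non-zero section of a trivial bundle, hence a non-zero constant. So $e$
trivializes $\cP|_W$. If $W$ does not meet $W_{t'}$, then
$\OO_W=\JJ_{t'}/\JJ_t$ along $W$. The ideal of $R$ annihilates this sheaf,
because $T$ is reduced and lies over $R$. So $W$ is a subspace of $R$, and again
$\cP|_W$ is trivial.

It follows that $(b+t)\xi|_{W_t}$ is the image of a class
$\gamma\in H^1(W_t,\Z)$. On a reduced compact space, the map
$H^1(\Z)\to H^1(\OO)$ is injective. Since $\xi$ vanishes on
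$(W_t)_{\mathrm{red}}\subset R$, we get $\gamma=0$. As $b+t>0$, this gives
$\xi|_{W_t}=0$ and completes the induction.

In particular $\OO_{nD}(D)$ is trivial for every $n>0$. So the ideal of $D$ in
$\OO_{nD}$ is generated by one global function $\tau$, and
$\tau^{n-1}\neq0=\tau^n$. Hence $h^0(\OO_{nD}(nD))=h^0(\OO_{nD})\geq n$. The
exact sequence $0\to\OO_X\to\OO_X(nD)\to\OO_{nD}(nD)\to0$ now gives
$h^0(X,nD)\geq n-h^1(X,\OO_X)$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:move}]
Let $R$ be the connected component given by Lemma \ref{lem:torsion}, and let
$G_R$ be the part of $G$ supported on $R$. For sufficiently divisible $m$,
Proposition \ref{prop:move} applies to $D=mG_R$ with $b=1/m$. Hence
$\kappa(X,K_X)\geq\kappa(X,D)>0$.
\end{proof}

\section{Abundance for pairs with \texorpdfstring{$a(X)=0$}{a(X)=0}}
\label{sec:a0}

We return to Assumption \ref{setup} and prove the following theorem.

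\begin{theorem}\label{thm:a0}
Assume that $a(X)=0$. If $Y$ is uniruled or $\nu(Y,L)\leq1$, then $L\sq0$.
\end{theorem}

The next lemma provides the hypothesis $\chi>0$ of Theorem \ref{thm:move}. The
argument for $q=2$ is adapted from Ein and Lazarsfeld \cite{EL97}.

\begin{lemma}\label{lem:chi}
Let $Y'$ be a smooth compact K\"ahler $3$-fold with $a(Y')=0$ and
$H^0(Y',K_{Y'})\neq0$. If $Y'$ carries an effective nef divisor $D'\neq0$, then
$\chi(\OO_{Y'})>0$.
\end{lemma}

\begin{proof}
Since all meromorphic functions are constant, linearly independent sections of a
vector bundle on $Y'$ are independent at a general point. Hence $h^0(K_{Y'})=1$
and $\chi(\OO_{Y'})=h^2(\OO_{Y'})-q$, where $q=h^0(\Omega^1_{Y'})$. For the same
reason the Albanese map has generic rank $q$. So $q\leq3$, and $Y'$ maps onto a
$q$-dimensional torus of algebraic dimension zero. By the theorem of the square,
such a torus contains no divisor. This excludes $q=1$. If $q=3$, then the
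Albanese map is generically finite and contracts $D'$. Lemma \ref{lem:neg} then
gives $-D'\geq0$, which is absurd. If $q=0$, then
$\chi(\OO_{Y'})=h^2(\OO_{Y'})>0$ by Kodaira's criterion.

Let $q=2$ and $0\neq v\in H^1(\OO_{Y'})$. By \cite[\S3]{GL91}, for
$0<|t|\ll1$ we have
\[
h^3(Y',\exp(tv))=\dim\operatorname{coker}
\big(v\cup\,\cdot\,:H^2(\OO_{Y'})\to H^3(\OO_{Y'})\big).
\]
Suppose that this cup product is zero. By Serre duality,
$\omega_{Y'}\otimes\exp(tv)$ is then represented by an effective divisor $G_t$
for all small $t\neq0$. These divisors are pairwise distinct. But $G_t+G_{-t}$
is the unique member of $|2K_{Y'}|$, which leaves only finitely many choices
for $G_t$. This contradiction shows that the pairing
$H^1(\OO_{Y'})\times H^2(\OO_{Y'})\to H^3(\OO_{Y'})\cong\C$ has rank $2$. If
$\alpha_1,\alpha_2$ is a basis of $H^0(\Omega^1_{Y'})$, then
$\overline{\alpha_1\wedge\alpha_2}$ is a non-zero class in $H^2(\OO_{Y'})$ which
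pairs to zero with $H^1(\OO_{Y'})$. Hence $h^2(\OO_{Y'})\geq3>q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a0}]
Let $0\leq D\sq L$ be given by Theorem \ref{thm:nv}. We assume that $D\neq0$ and
derive a contradiction.

\smallskip
\noindent\textbf{Case I:} $Y$ is uniruled. Let $f:Y\to Z$ be as in Remark
\ref{rmk:mrc}. By Proposition \ref{prop:koebe}(2), we have
$(D+E)\cdot F=B\cdot F-2\leq0$, so $D$ is vertical. By Lemma \ref{lem:descent}
we may assume that $D=f^*D_Z$ with $D_Z\neq0$ effective and nef. The K\"ahler
surface $Z$ has $a(Z)=0$, so $K_Z$ is effective by Kodaira's criterion. We apply
Lemma \ref{lem:compare}(1) with $\Theta=M=\varepsilon D_Z$, for a small rational
$\varepsilon>0$. It gives $\kappa(Z,K_Z+\varepsilon D_Z)>0$, which contradicts
$a(Z)=0$.

\smallskip
\noindent\textbf{Case II:} $Y$ is not uniruled and $\nu(Y,L)\leq1$. By Theorem
\ref{thm:terminal}(2) there is a section $0\neq s\in H^0(Y,kK_Y)$ for some
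$k>0$. Since $a(Y)=0$, any two $\Q$-linearly equivalent effective divisors are
equal. Thus
\begin{equation}\label{eq:supp}
\tfrac1k\dv(s)+B=D+E.
\end{equation}
Let $Y'$ be a resolution of an irreducible component of the cyclic cover
$\{\theta\in K_Y:\theta^k=s\}$, and let $\pi:Y'\to Y$ be the induced map. Then
$Y'$ is compact K\"ahler and $a(Y')=0$. The tautological section $\theta$ gives
a non-zero holomorphic $3$-form on $Y'$; we denote its divisor by $G'$. In
particular $Y'$ is not uniruled. By Theorem \ref{thm:terminal}(1), we may choose
$Y'$ so that it has a bimeromorphic morphism $\rho:Y'\to X'$ onto a minimal
$3$-fold.

We check the hypotheses of Theorem \ref{thm:move} for $X'$. First,
$K_{X'}\sim G:=\rho_*G'\geq0$. Next, $K_{X'}\cdot c_2(X')\geq0$ by Theorem
\ref{thm:terminal}(3). Lemma \ref{lem:chi}, applied to $\pi^*D$, gives
$\chi(\OO_{X'})=\chi(\OO_{Y'})>0$.

It remains to bound the numerical dimension of the nef divisor $M=\rho^*G$. We
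have $0\leq M\leq G'$, since $X'$ is terminal. Away from $\dv(s)$, the cyclic
cover is \'etale and $\theta$ has no zero. So by \eqref{eq:supp}, every
component of $G'$ either lies in $\Supp\pi^*D$ or is contracted by
$\mu\circ\pi$. Moreover $\pi^*D$ is numerically trivial over $X$. For $c\gg0$,
Lemma \ref{lem:neg} therefore gives $c\pi^*D-M\geq0$. For every nef class
$\alpha$ on $Y'$ we obtain
\[
0\leq M^2\cdot\alpha\leq c\,M\cdot\pi^*D\cdot\alpha
\leq c^2(\pi^*D)^2\cdot\alpha=0.
\]
Thus $\nu(X',K_{X'})\leq1$. Theorem \ref{thm:move} now gives
$\kappa(X',K_{X'})>0$, which contradicts $a(X')=0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion (1) follows from Theorem \ref{thm:nv} and \eqref{eq:exc}. If
$a(X)\geq1$, then $K_X+\Delta$ is semi-ample by Theorem \ref{thm:apos}. This
proves (2), because $\kappa(X,K_X+\Delta)\leq a(X)$. It also proves (3) when
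$\nu=3$: a nef class $L$ with $L^3>0$ is big \cite{DP04}, so $a(X)=3$. In the
only remaining case we have $a(X)=0$ and $\nu\leq1$. Then $K_X+\Delta\sq0$ by
Theorem \ref{thm:a0}.
\end{proof}

\end{document}
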